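# Exact Bounds on the Plasmon Satellite of a Valence Hole – an All-order Test for Silicon

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The positions of the peaks in a valence spectrum test a calculated band structure. The division of intensity between those peaks and their satellites tests the treatment of electron correlation. Electron momentum spectroscopy (EMS) is well suited to the second test, because its signal is proportional to the spectral function $A(\mathbf k,\omega)$. If the quasiparticle carries a fraction $Z(\mathbf k)$ of the intensity, the quantity of interest is the satellite fraction

$$S(\mathbf k)=1-Z(\mathbf k). \tag{1}$$

Bowles et al. [1] measured this fraction in silicon. They found about 40% at zero momentum and almost nothing near 1 a.u. Their best calculation, the cumulant expansion [2–4], gave about 25% throughout. The cumulant treats successive plasmon emissions as independent, and the size of the neglected terms was unknown. The comparison therefore could not show whether those terms account for the disagreement.

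First-principles cumulant calculations have since reproduced the photoemission satellites of silicon and their dispersion [5–7]. The method has been extended to particle and hole contributions together [8], and a screened multichannel Dyson equation now gives the satellite position by another route [9]. Higher cumulants have been examined [7,10,11], and the expansion has been benchmarked on lattice models [11,12]. These studies do not bound the sum of the omitted terms.

The closest rigorous results concern polarons. For bosons of energy $\omega_q$ and coupling $g_q$ obeying certain monotonicity conditions, Polzer [13] proved

$$\exp\Big[-\sum_{\mathbf q}\frac{g_q^2}{\omega_q^2}\Big]\le Z\le\exp\Big[-\sum_{\mathbf q}\frac{g_q^2}{(\omega_q+q^2/2)^2}\Big].$$

This applies at the minimum of a parabolic band, which for a hole is the valence band maximum. It does not cover the band bottom, where the 40% was measured, or Pauli blocking. Its left side also discards recoil. The older pull-through estimate of the boson number [14] applies at other momenta, but is accurate only to lowest order.

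In this paper we prove that the hole–plasmon Hamiltonian underlying the cumulant expansion obeys

$$\frac{\tilde a}{1+\tilde a}\;\le\;S\;\le\;\frac{a}{1+a/3-a'/2} \tag{2}$$

to all orders, at every occupied momentum and for any band narrower than the plasmon energy. Here $a$ is the cumulant exponent evaluated with the exact band, $\tilde a$ is its analogue evaluated with the exact spectral function, and $a'$ accounts for Pauli blocking. No vertex function is needed.

Without blocking, eq. (2) shows that all omitted terms together raise the cumulant fraction by at most $a^2/6$. We also determine the best possible coefficient at leading order, which is $0.0867$. A cumulant value of 25% can thus become at most 26.3%, or 27.3% with a free-electron estimate of blocking.

Section 2 defines the model and section 3 derives the bounds. Section 4 applies them to silicon and discusses what the model leaves out. No new measurement or simulation is reported.

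## 2 Model Details

We use the quasi-boson description of a hole [3,15], in atomic units and with energies counted as binding energies. The valence band is represented by a single dispersion $\varepsilon(\mathbf p)$ in the extended zone, defined on a set $K$ of occupied momenta. It may be anisotropic and may jump at zone boundaries.

Plasmon mode $\mu$ has momentum $\mathbf q_\mu$, energy $\omega_\mu$ and coupling $g_\mu>0$. We take a finite crystal, so that $K$ and the set of modes are finite. None of the constants below depends on its size.

Let $N=\sum_\mu b_\mu^\dagger b_\mu$ and $\mathbf P=\sum_\mu\mathbf q_\mu b_\mu^\dagger b_\mu$. At total momentum $\mathbf k$ the hole has momentum $\mathbf k-\mathbf P$ [16]. Let $\Theta_{\mathbf k}$ project on the plasmon configurations for which this momentum lies in $K$. On the range of this projector the Hamiltonian is

$$H_{\mathbf k}=\Theta_{\mathbf k}\Big[\varepsilon(\mathbf k-\mathbf P)+\sum_\mu\omega_\mu b_\mu^\dagger b_\mu-\sum_\mu g_\mu(b_\mu+b_\mu^\dagger)\Big]\Theta_{\mathbf k}. \tag{3}$$

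It contains all crossed and uncrossed plasmon lines on the hole propagator, with exact recoil and blocking at each vertex.

The spectrum is discrete, and we call its lowest value $E(\mathbf k)$. For $\mathbf k\in K$ the spectral function is

$$A(\mathbf k,\omega)=\langle\Omega|\delta(\omega-H_{\mathbf k})|\Omega\rangle , \tag{4}$$

where $\Omega$ is the plasmon vacuum. The weight of the level $E(\mathbf k)$ in eq. (4) is $Z$. We choose a normalized ground state $\psi=\sqrt Z\,\Omega+\psi'$. A prime on a vector always denotes its part with $N\ge1$, so that $\|\psi'\|^2=S$.

We make two assumptions:

1. No state lies below the valence band maximum, which is the zero of energy. Thus $E(\mathbf p)\ge0$ for every $\mathbf p$.
2. Every $\omega_\mu$ exceeds the exact band width $B=\max_K E$.

In silicon the plasmon energy is about 16.7 eV and the measured width is 11.85 eV [1]. Excitations of lower energy are added in section 3.5.

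## 3 Theory

### 3.1 Independent Plasmon Approximation

Fix $\mathbf k\in K$. We call a mode *open* if $\mathbf k-\mathbf q_\mu\in K$ and *blocked* otherwise. By the two assumptions, the energies

$$d_\mu=\omega_\mu+E(\mathbf k-\mathbf q_\mu)-E(\mathbf k) \tag{5}$$

are all positive. The quantities in eq. (2) are

$$a=\sum_{\rm open}\frac{g_\mu^2}{d_\mu^2},\qquad a'=\sum_{\rm blocked}\frac{g_\mu^2}{d_\mu^2},\qquad \tilde a=\sum_{\rm open}g_\mu^2\int\frac{A(\mathbf k-\mathbf q_\mu,\omega)\,d\omega}{[\omega_\mu+\omega-E(\mathbf k)]^2}. \tag{6}$$

An upper estimate of $a'$ follows from $d_\mu\ge\omega_\mu-E(\mathbf k)$. The bounds can therefore be evaluated from the occupied spectrum and the plasmon parameters, without knowing $\varepsilon$.

The first-order cumulant built on the band $E$ is

$$C(t)=\sum_{\rm open}\frac{g_\mu^2}{d_\mu^2}\left(e^{-id_\mu t}+id_\mu t-1\right).$$

Its constant term gives the satellite fraction $S_c=1-e^{-a}$. This is exact when there is neither recoil nor blocking [2].

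### 3.2 Upper Bound

For any function $f$ we have $b_\mu f(\mathbf P)=f(\mathbf P+\mathbf q_\mu)b_\mu$. Writing $\mathbf p=\mathbf k-\mathbf q_\mu$, we obtain on the range of $\Theta_{\mathbf k}$

$$b_\mu H_{\mathbf k}=(H_{\mathbf p}+\omega_\mu)b_\mu-g_\mu\Theta_{\mathbf p}. \tag{7}$$

Acting on $\psi$ gives the pull-through formula [14], here with blocking included:

$$b_\mu\psi=\frac{g_\mu}{d_\mu}Y_\mu\psi,\qquad Y_\mu=\Theta_{\mathbf p}\,\frac{d_\mu}{H_{\mathbf p}+\omega_\mu-E(\mathbf k)}\,\Theta_{\mathbf p}. \tag{8}$$

Since $H_{\mathbf p}\ge E(\mathbf p)$, we have $0\le Y_\mu\le1$. The usual argument takes norms at this point and finds $S\le\langle N\rangle\le a+a'$. That counts a state with $n$ plasmons $n$ times. We use instead the identity

$$S=\sum_\mu\langle b_\mu\psi|(N+1)^{-1}|b_\mu\psi\rangle , \tag{9}$$

which counts each such state once.

Put $y=Y_\mu\psi$ and $z=\psi-y$. Then $\langle y|z\rangle=\langle\psi|Y_\mu(1-Y_\mu)|\psi\rangle\ge0$, and hence $\|y\|^2\le1-\|z\|^2$. Since $(N+1)^{-1}\le\frac12$ away from the vacuum,

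$$\langle y|(N+1)^{-1}|y\rangle\le\|y\|^2-\tfrac12\|y'\|^2\le1-\|z'\|^2-\tfrac12\|y'\|^2 . \tag{10}$$

The two subtracted terms cannot both be small, because $y'+z'=\psi'$. By the Cauchy–Schwarz inequality,

$$S=\|z'+y'\|^2\le3\left(\|z'\|^2+\tfrac12\|y'\|^2\right). \tag{11}$$

Each open mode therefore contributes at most $(g_\mu^2/d_\mu^2)(1-S/3)$ to eq. (9).

For a blocked mode, $\Theta_{\mathbf p}\Omega=0$. In that case $y$ has no vacuum component and $\|y\|\le\|\psi'\|$. The contribution is at most $(g_\mu^2/d_\mu^2)\,S/2$. Summing over all modes gives

$$S\le a\,(1-S/3)+a'S/2 . \tag{12}$$

This is the upper bound in eq. (2) whenever its denominator is positive, and in particular for $a'<2$.

To compare with the cumulant we use $(1+a/3)e^{-a}\le1-2a/3+a^2/6$. This holds because the difference of the two sides vanishes at $a=0$ with its first two derivatives, and has third derivative $ae^{-a}/3\ge0$. For $a'=0$ we then find

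$$S-S_c\le\frac{a^2}{6+2a}\le\frac{a^2}{6}. \tag{13}$$

The argument extends to several bands with complex matrix elements. Let the coupling be $-\sum_\mu(M_\mu b_\mu^\dagger+M_\mu^\dagger b_\mu)$, where $M_\mu$ acts on the hole. Consider any eigenstate $\psi=\sqrt Z\,u\otimes\Omega+\psi'$ with $\|u\|=1$. Define $d_\mu$ from its energy and the lowest level at $\mathbf k-\mathbf q_\mu$, and suppose that all $d_\mu>0$.

Equations (8)–(11) now apply to the vector $M_\mu\psi$. Mode $\mu$ contributes at most $(Z\|M_\mu u\|^2+\frac23\|M_\mu\psi'\|^2)/d_\mu^2$, so that

$$S\le(1-S)\sum_\mu\frac{\|M_\mu u\|^2}{d_\mu^2}+\frac{2S}{3}\Big\|\sum_\mu\frac{M_\mu^\dagger M_\mu}{d_\mu^2}\Big\| . \tag{14}$$

This form is most useful for the uppermost valence band, since its denominators refer to that band.

### 3.3 Lower Bound

Let $H'$ be the restriction of $H_{\mathbf k}$ to $N\ge1$, and let $\phi=\sum_{\rm open}g_\mu b_\mu^\dagger\Omega$. The eigenvalue equation gives $[H'-E(\mathbf k)]\psi'=\sqrt Z\,\phi$. Since $H'\ge E(\mathbf k)$, expansion in eigenstates of $H'$ yields

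$$S\ge Z\int_0^\infty\tau\,e^{\tau E(\mathbf k)}\langle\phi|e^{-\tau H'}|\phi\rangle\,d\tau . \tag{15}$$

In the occupation number basis the off-diagonal elements of $H'$ are non-positive. Expanding in them writes each element of $e^{-\tau H'}$ as a sum of non-negative path weights. This is the positivity used in diagrammatic Monte Carlo calculations for polarons [17]. The series converges because the off-diagonal elements grow only as $\sqrt N$.

We reduce the sum in three steps:

1. Retain only paths that begin and end in the same state $b_\mu^\dagger\Omega$.
2. Of these, retain only paths along which the occupation $n_\mu$ never vanishes.
3. Replace the factor $\sqrt{n_\mu+1}$ for a step between $n_\mu$ and $n_\mu+1$ by $\sqrt{n_\mu}$.

After the relabelling $n_\mu\to n_\mu-1$, the remaining paths and weights are exactly those of $H_{\mathbf k-\mathbf q_\mu}+\omega_\mu$. Thus

$$\langle\phi|e^{-\tau H'}|\phi\rangle\ge\sum_{\rm open}g_\mu^2\int A(\mathbf k-\mathbf q_\mu,\omega)\,e^{-\tau(\omega_\mu+\omega)}\,d\omega . \tag{16}$$

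Inserting this in eq. (15) gives $S\ge(1-S)\tilde a$, which is the lower bound in eq. (2). Equality holds for a single mode with $K=\{\mathbf k,\mathbf k-\mathbf q\}$.

Keeping only the quasiparticle pole in $\tilde a$ gives a convenient weaker form:

$$\frac{S}{1-S}\ge(1-S_{\max})\,a,\qquad S_{\max}=\max_{\mathbf p\in K}S(\mathbf p). \tag{17}$$

We should also check that the weight $S$ is separated in energy from the quasiparticle. Let $Q$ project on the levels of $H_{\mathbf k}$ up to $E(\mathbf k)+\gamma$, with $0<\gamma<\min d_\mu$. Equation (7) integrates to

$$b_\mu Q=g_\mu\int_0^\infty e^{-s(H_{\mathbf p}+\omega_\mu)}\,\Theta_{\mathbf p}\,e^{sH_{\mathbf k}}Q\,ds .$$

Every normalized state in the range of $Q$ therefore has $\langle N\rangle\le\sum_\mu g_\mu^2/(d_\mu-\gamma)^2$. If this sum is below one, no such state is orthogonal to $\Omega$, so the range is one-dimensional. For $a+a'<1$ the quasiparticle is consequently an isolated level, with a gap controlled by the $g_\mu$ and $d_\mu$ rather than by the crystal size.

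### 3.4 Leading Vertex Correction

We now determine how far the coefficient $1/6$ in eq. (13) could be lowered. Let all couplings be scaled to be small, with $\varepsilon$ adjusted to keep the exact band on $K$ fixed. Since $K$ is finite and $\omega_\mu>B$, non-degenerate perturbation theory applies.

We write the unnormalized ground state as

$$\Omega+\sum_\mu g_\mu c_\mu b_\mu^\dagger\Omega+\tfrac12\sum_{\mu\nu}g_\mu g_\nu c_{\mu\nu}b_\mu^\dagger b_\nu^\dagger\Omega+\dots$$

A pair of modes is open if $\mathbf k-\mathbf q_\mu-\mathbf q_\nu\in K$. Its excitation energy is then

$$d_{\mu\nu}=\omega_\mu+\omega_\nu+E(\mathbf k-\mathbf q_\mu-\mathbf q_\nu)-E(\mathbf k).$$

Put $r_\mu=1/d_\mu$ for open modes and $r_\mu=0$ for blocked ones. Blocked amplitudes vanish, and the open ones satisfy

$$\begin{aligned}
\varepsilon(\mathbf k)-E(\mathbf k)&=\textstyle\sum_\mu g_\mu^2c_\mu,\\
[d_\mu+\varepsilon(\mathbf k-\mathbf q_\mu)-E(\mathbf k-\mathbf q_\mu)]\,c_\mu&=1+\textstyle\sum_\nu g_\nu^2c_{\mu\nu},\\
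d_{\mu\nu}c_{\mu\nu}&=r_\mu+r_\nu+O(g^2).
\end{aligned} \tag{18}$$

The first equation, applied at $\mathbf k-\mathbf q_\mu$, gives the shift $\varepsilon-E$ in the second. It is $\sum_\nu g_\nu^2/(d_{\mu\nu}-d_\mu)+O(g^4)$, summed over open pairs.

The squared norm of the state is $1/Z=1+\sum g_\mu^2c_\mu^2+\frac12\sum g_\mu^2g_\nu^2c_{\mu\nu}^2+O(g^6)$. Hence

$$-\ln Z=a+\sum_{\mu\nu}g_\mu^2g_\nu^2\left(\kappa_{\mu\nu}-\tfrac12r_\mu^2r_\nu^2\right)+O(g^6). \tag{19}$$

Here $\kappa_{\mu\nu}=0$ for blocked pairs, while for open pairs

$$\kappa_{\mu\nu}=2r_\mu^2\left[\frac{r_\mu+r_\nu}{d_{\mu\nu}}-\frac{r_\mu}{d_{\mu\nu}-d_\mu}\right]+\frac{(r_\mu+r_\nu)^2}{2d_{\mu\nu}^2}. \tag{20}$$

The first term is absent if $\mu$ is blocked.

Blocked pairs cannot increase the right side of eq. (19), and pairs of two blocked modes contribute zero. For an open pair with $\mu$ open and $\nu$ blocked,

$$\kappa_{\mu\nu}+\kappa_{\nu\mu}=\frac{r_\mu^2}{d_{\mu\nu}}\left[\frac1{d_{\mu\nu}}-\frac2{d_{\mu\nu}-d_\mu}\right]<0 .$$

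There remain the open pairs of open modes. Define $\delta=d_{\mu\nu}-d_\mu-d_\nu$ and $x=\delta/d_{\mu\nu}$. Both $d_\mu+\delta$ and $d_\nu+\delta$ are positive, so $-1<x<1$. Symmetrized in $\mu$ and $\nu$, the bracket in eq. (19) equals $r_\mu^2r_\nu^2$ times

$$x\left[\frac{d_\mu}{d_\mu+\delta}+\frac{d_\nu}{d_\nu+\delta}\right]-x+\frac{x^2}{2}. \tag{21}$$

The function $\delta d/(d+\delta)=\delta-\delta^2/(d+\delta)$ is concave in $d$. At fixed $\delta$ and $d_\mu+d_\nu$, expression (21) is therefore largest for $d_\mu=d_\nu$. There it becomes

$$F(x)=\frac{2x(1-x)}{1+x}-x+\frac{x^2}{2},\qquad F'(x)=\frac{x^3-x^2-5x+1}{(1+x)^2}.$$

The cubic decreases on $(-1,1)$ and vanishes at $x_*=0.1939\ldots$ We conclude that

$$-\ln Z\le a+F(x_*)\,a^2+O(g^6),\qquad F(x_*)=0.0867\ldots \tag{22}$$

The constant is attained by a single mode of energy $\omega$ with $K=\{\mathbf k,\mathbf k-\mathbf q,\mathbf k-2\mathbf q\}$ and band energies $0$, $0$ and $2\omega x_*/(1-x_*)$. It is thus optimal, and the all-order coefficient in eq. (13) is within a factor of two of the best possible one.

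### 3.5 Additional Decay Channels

Suppose that the states of $H_{\mathbf k}$ are coupled to further states by an off-diagonal block $T$, and put $\Lambda=\|T\|^2$. The Hamiltonian of the new states is arbitrary. They may contain holes in other bands or low-energy electron–hole pairs. For additional bosons coupled as in eq. (3), $\Lambda$ is at most the sum of their $g^2$.

Let $H_0$ be the block-diagonal part of the enlarged Hamiltonian $H_x$, and let $V=T+T^\dagger$. We apply Duhamel's formula twice. The term linear in $V$ has zero expectation in $\Omega$, which leaves

$$\langle\Omega|e^{-itH_x}-e^{-itH_0}|\Omega\rangle=-\int_0^t\!ds\int_0^{t-s}\!ds'\,\langle\Omega|e^{-is'H_0}Ve^{-i(t-s-s')H_x}Ve^{-isH_0}|\Omega\rangle .$$

The modulus of this difference is at most $\Lambda t^2/2$.

The quasiparticle now has a width, so we count satellites with a step at $\omega_c$, smoothed by a Gaussian of standard deviation $w$:

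$$\chi(\omega)=\frac12+\frac1\pi\int_0^\infty e^{-w^2t^2/2}\sin[(\omega-\omega_c)t]\,\frac{dt}{t}.$$

The spectral function $A_x$ of the enlarged system then satisfies

$$\Big|\int\chi\,(A_x-A)\,d\omega\Big|\le\frac{\Lambda}{2\pi}\int_0^\infty t\,e^{-w^2t^2/2}\,dt=\frac{\Lambda}{2\pi w^2}. \tag{23}$$

When eq. (23) is combined with eq. (2), the quantities in eq. (6) refer to $H_{\mathbf k}$ before the new channels are attached.

## 4 Results and Discussions

### 4.1 Satellite Fraction

The calculated and measured bands of ref. [1] agree closely. We therefore identify its cumulant fraction of 25% with $1-e^{-a}$, which gives $a=\ln(4/3)=0.288$.

Without blocking, eq. (2) gives $S\le26.3\%$. With the estimate $a'(0)\le0.084$ derived below, it gives $S(0)\le27.3\%$. By eq. (22), the leading vertex correction adds at most about half a percentage point.

The measured 40% lies far outside this range. At $a=0.288$ it would need $a'\ge0.75$, about nine times the estimate. At $a'=0.084$ it would need $a\ge0.44$, in which case the cumulant itself would already give more than 35%.

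The lower bound constrains the other end of the band. If no fraction exceeds the measured 40%, eq. (17) gives $S\ge14.7\%$ wherever $a=0.288$. Higher orders cannot make the satellite disappear either.

The experiment integrated over only 20 eV beyond the main peak. Weight outside that window could explain a shortfall relative to the lower bound. It would only increase the excess over the upper bound.

### 4.2 Pauli Blocking Effects

Within the model, a strong momentum dependence of $S$ must thus be present already in $a$. Blocking provides one, as first-order theories of the electron gas suggest [3,18]. We now show that it survives to all orders.

Let $K$ be the Fermi sphere at the valence density of silicon, with $k_F=0.957$ and plasma energy $\omega_p=0.610$. We take the exact band to be $E(\mathbf p)=(k_F^2-p^2)/2$. Its width is 12.5 eV, close to the measured value.

For the plasmon we take $\omega_q=\omega_p+q^2/2$, with the coupling that exhausts the $f$-sum rule. For a large crystal this means

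$$\sum_\mu g_\mu^2\,(\cdots)\to\int_0^\infty dq\,\frac{\omega_p^2}{\pi\omega_q}\,\langle\cdots\rangle_{\rm angles}. \tag{24}$$

Open modes have $d=\omega_p+\mathbf k\cdot\mathbf q$. At $k=0$ they are those with $q\le k_F$. At $k=k_F$ they are those whose angle to $\mathbf k$ satisfies $\cos\theta\ge q/2k_F$.

Put $q=\sqrt{2\omega_p}\,\xi$, $\alpha=\sqrt{2/\omega_p}/\pi=0.5764$ and $\lambda^2=B/\omega_p=0.75$. Then

$$a(0)=\alpha\arctan\lambda=0.411, \tag{25}$$

$$a(k_F)=\frac\alpha2\int_0^{2\lambda}\frac{(1-\xi/2\lambda)\,d\xi}{(1+\xi^2)^2(1+2\lambda\xi)}=\frac\alpha2\left[\frac\pi{12}+\frac{\sqrt3}{4}\Big(\ln2-\frac12\Big)\right]=0.0996 . \tag{26}$$

The last integral follows from the substitution $\xi=\tan\varphi$, with $2\lambda=\sqrt3$.

For the blocked modes we use $d\ge\omega_q-E(\mathbf k)$. This gives

$$a'(0)\le\alpha\int_\lambda^\infty\frac{d\xi}{(1+\xi^2)(1+\xi^2-\lambda^2)^2}<0.084, \tag{27}$$

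$$a'(k_F)\le\alpha\int_0^\infty\frac{\frac12+\xi/4\lambda}{(1+\xi^2)^3}\,d\xi=\alpha\Big(\frac{3\pi}{32}+\frac1{16\lambda}\Big)<0.212 . \tag{28}$$

The resulting fractions are compared with those of ref. [1] below.

| | $k=0$ | $k\simeq k_F$ |
|---|---|---|
| EMS [1] | about 40% | near zero |
| Cumulant of ref. [1] | about 25% | about 25% |
| Present model, cumulant | 33.7% | 9.5% |
| Present model, all-order upper bound | 37.6% | 10.8% |

Since $S(0)\le S_{\max}$, eq. (17) also gives $S_{\max}/(1-S_{\max})^2\ge a(0)$, so that $S_{\max}\ge23.8\%$. The exact fraction in this model therefore falls by more than a factor of two between its maximum and the edge of the occupied region. No parameter has been fitted to the satellite data.

The model follows the measured trend more closely than a constant fraction does. Its sharp Fermi sphere is an idealization, however. The gap of real silicon smooths the boundary and should weaken the fall.

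### 4.3 Lifetime and Crystal Effects

A hole at the bottom of the silicon band decays into electron–hole pairs, and it also has interband couplings that eq. (3) omits. Equation (23) limits their effect.

Take $w=4$ eV and place the step 8 eV above the quasiparticle, so that $\chi=0.023$ at the peak. With $S(0)\le27.3\%$, the smoothed satellite weight obeys

$$\int\chi A_x\,d\omega\le0.29+0.01\,\Lambda/{\rm eV}^2 . \tag{29}$$

Raising this weight to 40% requires $\Lambda\ge11\ {\rm eV}^2$. Reference [1] does not give $\Lambda$ and we have not calculated it, so this possibility is not excluded.

Like the hole cumulant, eq. (3) also omits correlations in the initial state. Our bounds are exact for this Hamiltonian and have not been established for the full Coulomb problem.

## 5 Conclusions

We have bounded the satellite fraction of the hole–plasmon Hamiltonian from both sides, to all orders and at every occupied momentum. The bounds allow any band shape narrower than the plasmon energy and include Pauli blocking. Without blocking, the exact fraction exceeds the cumulant value by at most $a^2/6$. At leading order the optimal coefficient is $0.0867$, with or without blocking.

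For silicon, higher orders in this Hamiltonian cannot turn the calculated 25% into the measured 40%. The limit is about 27%. The disagreement must lie in the first-order exponent, in processes outside the model, or in the extraction of the satellite from the data.

An exponent fixed by the $f$-sum rule and Pauli blocking recovers much of the observed momentum dependence, and a fall by more than a factor of two persists to all orders. A first-principles evaluation of $a$, $a'$ and $\Lambda$, which needs no vertex calculation, would turn eqs. (2) and (23) into error bars for the comparison with EMS.
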